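# Functions as proofs as processes: a correction and short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beffara translates the second-order λμ-calculus into a π-calculus typed by linear logic. His main theorem says that a term has a type if and only if its translation has the translated type. We show that this is false as printed, and that no change to the target type system makes the equivalence true for the classical translations. We prove the equivalence for the same translations after restricting where quantifier rules are used, and show that neither of our two restrictions can be dropped. The converse direction follows by erasing modalities. We also prove his call-by-name and call-by-value theorems by a single argument that uses no bisimilarity.

## 1. Introduction

Following Danos, Joinet and Schellinx [3], Beffara [1] attaches a translation to each suitable pair $(\gamma,\delta)$ of words of modalities. He calls a pair *valid* if its translation of sequents preserves and reflects provability. His main theorem [1, §3.1] is:

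> **(T)** For a valid pair, $\Gamma\vdash M:A\mid\Delta$ is derivable if and only if $⟦M⟧u\vdash\bar\gamma\Gamma^{*\perp},\,u:\delta A^*,\,\delta\Delta^*$ is derivable.

Two companion theorems [1, §§3.2–3.3] say that the translation implements call-by-name when $\delta$ is a proper suffix of $\gamma$, and call-by-value when $\gamma$ is a proper suffix of $\delta$.

**Previous proofs.** The only argument for (T) that I know is in [1]. It addresses only the forward direction, and it treats the quantifier rules as if $\delta$ were absent. The companion theorems are proved there separately, using substitution laws up to strong bisimilarity.

Related results concern other calculi. Turner [9] compared the types of λ-terms with those of Milner's encodings [6]. Toninho and Yoshida [8] gave mutually inverse encodings for a linear System F with explicit type passing. Vasconcelos [10] related call-by-value encodings to environment machines. The most compact operational proof I know is Accattoli's [2]. It uses an explicit-substitution calculus for each strategy and does not treat control.

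**What is new.** We do not prove (T) as printed, because it is false. We prove the following.

- **Typing (Theorem 1).** The equivalence holds when, on both sides, generalisation is confined to abstractions and instantiation to applications. The translations are unchanged, and the quantifier-free fragment is not restricted at all. The forward direction follows Beffara's derivations. The converse is new and needs no cut elimination or permutation of rules.
- **Execution (Theorem 2).** Both companion theorems hold for untyped terms and words of any length, with exact step counts. One invariant replaces the labelled transition system, bisimilarity and substitution laws of [1].
- **Refutation (Theorem 3).** Every pair meeting Beffara's conditions for classical logic is valid, and (T) fails for each of them.

Assigning types to names is in the spirit of Milner's sortings and of [9]. Reading replicated processes as an environment is Milner's idea [6]. Our restriction on generalisation is a form of the value restriction [5, 11]. We use the definitions of [1] but none of its results.

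## 2. Definitions

### Source

Terms are $x$, $\lambda x.M$, $MN$ and $\mu\alpha[\beta]M$. Types are $X$, $A\to B$ and $\forall X.A$. The rules are those of Curry-style System F together with Parigot's rule [7]: from $\Gamma\vdash M:B\mid\alpha:A,\Delta$ infer $\Gamma\vdash\mu\alpha[\beta]M:A\mid\Delta$, provided $\beta:B$ occurs in $\alpha:A,\Delta$.

### Processes

Processes are built from $1$, parallel composition, restriction $\nu a$, equators $a\doteq b$, and prefixes. We write a prefixed process as $\dagger a(\vec b).p$. It has *subject* $a$ and binds $\vec b$. It is an output if $\dagger$ is $\uparrow$ or $?$, an input if $\dagger$ is $\downarrow$, and a replicated input if $\dagger$ is $!$.

An unguarded input and output with the same subject and continuations $p,q$ reduce to $\nu\vec b(p\mid q)$. A replicated input survives this step. Reduction is taken modulo structural congruence, which includes $\nu b(b\doteq a\mid p)\equiv p[a/b]$, as in [1, 4].

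### Target types

Formulas are
$$F,G::=X\mid X^\perp\mid F\otimes G\mid F⅋G\mid\dagger F\mid\forall X.F\mid\exists X.F.$$
Duality exchanges $\otimes$ with $⅋$, $\forall$ with $\exists$, $\downarrow$ with $\uparrow$, and $!$ with $?$. The letterwise dual of a word $\eta$ is $\bar\eta$.

Variables have fixed arities. Arities add under $\otimes$ and $⅋$, quantifiers preserve them, and $\dagger F$ has arity 1. A sequent consists of *entries* $\vec a:F$, where $|\vec a|$ is the arity of $F$ and all names are distinct. Besides exchange, the system $\mathrm{LL}_a$ has these rules.

- *Axiom:* $a_1\doteq b_1\mid\dots\mid a_k\doteq b_k\vdash\vec a:F^\perp,\vec b:F$.
- *Cut:* from $p\vdash\Theta,\vec a:F$ and $q\vdash\Theta',\vec a:F^\perp$ infer $\nu\vec a(p\mid q)\vdash\Theta,\Theta'$.
- *Tensor:* from $p\vdash\Theta,\vec a:F$ and $q\vdash\Theta',\vec b:G$ infer $p\mid q\vdash\Theta,\Theta',\vec a\vec b:F\otimes G$.
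- *Par:* replace $\vec a:F,\vec b:G$ by $\vec a\vec b:F⅋G$.
- *Action:* from $p\vdash\Theta,\vec b:F$ infer $\dagger a(\vec b).p\vdash\Theta,a:\dagger F$. For $!$, all formulas of $\Theta$ must begin with $?$. For $\downarrow$, they must begin with $?$ or $\uparrow$.
- *Weakening and contraction* on formulas $?F$. Contraction identifies two names.
- *Quantifiers:* replace $\vec a:F$ by $\vec a:\forall X.F$ if $X$ is not free elsewhere. Replace $\vec a:F[G/X]$ by $\vec a:\exists X.F$ if $G$ and $X$ have the same arity.

The axiom is printed for variables in [1] but used there for all formulas, as it is here. Typing is by these rules literally, not modulo $\equiv$. The counterexample of Theorem 3 depends on neither convention.

Prefixes extend to words by
$$(\dagger\eta)a(\vec b).p=\dagger a(c).\eta c(\vec b).p\quad(\eta\ne\varepsilon,\ c\text{ fresh}),\qquad \varepsilon a(b).p=p[a/b].$$
Iterating the action rule gives a rule that we call *action $\eta$*. We put $\eta a\langle\vec c\rangle=\eta a(\vec b).(b_1\doteq c_1\mid\dots\mid b_k\doteq c_k)$.

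### Translation

A *pair* consists of nonempty words $\gamma,\delta$ such that $\gamma$ begins with $!$ and $\gamma'\gamma=\delta'\delta=\zeta$, where $\gamma'$ or $\delta'$ is empty. We consider two kinds.

- A pair is *classical* if $\delta$ begins with $?$. These are Beffara's conditions for classical logic.
- A pair is *intuitionistic* if $\zeta$ contains no $?$, and contains $\uparrow$ only if $\delta$ begins with $\uparrow$. For these pairs, terms contain no $\mu$ and $\Delta$ is empty.

All five pairs named in [1] are covered. Source variables get arity 2, and
$$X^*=X,\qquad(A\to B)^*=(\gamma A^*)^\perp⅋\delta B^*,\qquad(\forall X.A)^*=\forall X.A^*.$$
Every $A^*$ has arity 2, and $*$ commutes with substitution. Terms are translated by
$$\begin{aligned}
⟦x⟧u&=\bar\delta'x(y).\gamma'u(w).(y\doteq w),\\
⟦\lambda x.M⟧u&=\delta u(xv).⟦M⟧v,\\
⟦MN⟧u&=\nu z\bigl(\bar\gamma'z(x).\nu v(⟦M⟧v\mid\bar\delta v\langle xu\rangle)\mid\delta'z(w).⟦N⟧w\bigr),\\
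⟦\mu\alpha[\beta]M⟧u&=(⟦M⟧\beta)[u/\alpha].
\end{aligned}$$
The first line merges Beffara's three cases. Only two kinds of binary prefix occur: the last prefix of $\delta u(xv)$, which we call an *abstraction prefix*, and the last prefix of $\bar\delta v\langle xu\rangle$, which we call a *call prefix*.

## 3. The typing theorem

Write $C\sqsubseteq D$ if $D$ results from $C$ by zero or more instantiations of an outermost quantifier. The *guarded* source system keeps the variable and $\mu$ rules and replaces the others by
$$\frac{\Gamma,x:A\vdash M:B\mid\Delta\qquad\vec X\text{ not free in }\Gamma,\Delta}{\Gamma\vdash\lambda x.M:\forall\vec X.(A\to B)\mid\Delta}$$
$$\frac{\Gamma\vdash M:C\mid\Delta\qquad C\sqsubseteq A\to B\qquad\Gamma\vdash N:A\mid\Delta}{\Gamma\vdash MN:B\mid\Delta}.$$

A target derivation for $⟦M⟧u$ is *regular* if each $\forall$ rule acts on the two parameters of an abstraction prefix, and each $\exists$ rule on the two parameters of a call prefix. Cut formulas and existential witnesses need not be translations of source types.

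**Theorem 1.** *For every classical or intuitionistic pair, $\Gamma\vdash M:A\mid\Delta$ has a guarded derivation if and only if $⟦M⟧u\vdash\bar\gamma\Gamma^{*\perp},u:\delta A^*,\delta\Delta^*$ has a regular derivation.*

### Proof of the forward direction

We use induction on the derivation. All formulas of $\bar\gamma\Gamma^{*\perp},\delta\Delta^*$ begin with $?$, so they can be weakened and contracted.

*Variable.* Let $\xi$ be the shorter of $\gamma,\delta$, so that $\gamma=\delta'\xi$ and $\delta=\gamma'\xi$. Start from the axiom for $\xi A^*$, apply actions $\gamma'$ and $\bar\delta'$, and weaken.

*Abstraction.* Apply par to $x,v$, then the $\forall$ rules, then action $\delta$.

*Application.* Two axioms and a tensor give
$$x'\doteq x\mid u'\doteq u\ \vdash\ x:(\gamma A^*)^\perp,\ u:\delta B^*,\ x'u':(A\to B)^{*\perp}.$$
The $\exists$ rules turn the last formula into $C^{*\perp}$. Apply action $\bar\delta$, cut with $⟦M⟧v$, and apply action $\bar\gamma'$ to obtain $z:(\zeta A^*)^\perp$. Action $\delta'$ on $⟦N⟧w$ gives $z:\zeta A^*$. Cut on $z$, with the two copies of the context renamed apart, and then contract them.

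*Control.* Contract the result channel of $M$ with $\beta$, and rename $\alpha$ to $u$.

For a classical pair, every action above has a context of $?$-formulas. For an intuitionistic pair, the only exception is the result formula, which is in the context of the actions $\bar\delta$, $\bar\gamma'$ and $\bar\delta'$. These words contain no $!$, and contain $\downarrow$ only if $\delta$ begins with $\uparrow$. So all side conditions hold. ∎

### Proof of the converse

Erase each target formula to a source type:
$$X^\flat=(X^\perp)^\flat=X,\qquad(\dagger F)^\flat=F^\flat,$$
$$(F\otimes G)^\flat=(F⅋G)^\flat=F^\flat\to G^\flat,\qquad(\forall X.F)^\flat=(\exists X.F)^\flat=\forall X.F^\flat.$$
Erasure is invariant under duality, commutes with substitution, and satisfies $(A^*)^\flat=A$.

Fix a regular derivation. After renaming, its bound names are distinct, its eigenvariables are distinct, and each eigenvariable occurs free only above its own rule.

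**Every axiom is unary.** The only other candidate is the body $x'\doteq x\mid u'\doteq u$ of a call. A binary axiom there would put $x$ in an entry with another name. This is impossible, because no rule splits an entry and $x$ is bound alone.

**Each name gets a source type.** Every name $a$ therefore enters the derivation in a unary entry $a:F$. Put $t(a)=F^\flat$. This is well defined: quantifier rules do not touch unary entries, contraction merges equal formulas, and cut matches dual ones.

A binary entry is formed by tensor or par and is then changed only by quantifier rules. Hence:

1. An equator $a\doteq b$ or a unary prefix $\dagger a(b)$ has $t(a)=t(b)$.
2. An abstraction prefix $\dagger a(xv)$ has $t(a)=\forall\vec X.(t(x)\to t(v))$, where $\vec X$ are the eigenvariables of the rules acting on $xv$.
3. A call prefix $\dagger a(x'u')$ has $t(a)\sqsubseteq t(x')\to t(u')$.

**These types form a source derivation.** Identify each $\mu$-bound variable with the channel of its binder, as the translation does. We show by induction that a subterm translated at channel $u$ has guarded type $t(u)$, when the variables in scope are typed by $t$.

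- For a variable $x$, (1) gives $t(x)=t(u)$.
- For an application, (1) and (3) give $t(v)\sqsubseteq t(w)\to t(u)$, where $v$ and $w$ are the channels of the function and the argument.
- For $\mu\alpha[\beta]N$, the body has type $t(\beta)$, and $t(\alpha)=t(u)$.
- For an abstraction, (1) and (2) give the required type.

In the last case we must check that no $X\in\vec X$ is free in $t(a)$, for any variable $a$ in scope. The name $a$ reaches the conclusion or is bound below this abstraction prefix. At that point we are below the rule for $X$, so $X$ is not free in the entry containing $a$. Every free variable of $t(a)$ is either free in that entry or an eigenvariable of an enclosing abstraction prefix that binds $a$. In both cases it differs from $X$.

At the root, $t$ gives back $\Gamma$, $A$ and $\Delta$. ∎

### Consequences

**Simple types.** Quantifier-free derivations are automatically guarded or regular, and neither direction of the proof introduces a quantifier. So the equivalence in (T) holds without restriction between the quantifier-free systems.

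**Every second-order proof has a guarded form.** Let $I=\forall X.(X\to X)$. Replace each type $\forall X.A$, recursively, by $\forall X.(I\to A)$. Replace each generalisation of $M$ by $\lambda d.M$ with $d$ fresh, and each instantiation by $M(\lambda z.z)$. These are instances of the two guarded rules. This is the usual device of making type abstraction delay evaluation.

**The unrestricted forward direction.** The argument in [1] tacitly uses two further rules:
$$\frac{p\vdash\Theta,u:\delta F\qquad X\text{ not free in }\Theta}{p\vdash\Theta,u:\delta\forall X.F}\qquad\qquad\frac{p\vdash\Theta,u:\delta\forall X.F}{p\vdash\Theta,u:\delta F[G/X]}.$$
If they are added, our induction covers all source derivations, since they are exactly the two missing cases. The enlarged system, however, types a divergent process (§5.3).

## 4. The execution theorems

Assume $\gamma\ne\delta$. We use Beffara's call-by-name machine if $\gamma=\delta'\delta$, and his call-by-value machine if $\delta=\gamma'\gamma$. We write configurations of both as $M*K$.

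In call-by-name, continuations are $K::=\alpha\mid N\cdot K$, and there are extra terms $\sharp M$. In call-by-value, values $V,W$ are variables or abstractions, continuations are $K::=\alpha\mid\mathrm{fun}(M,K)\mid\mathrm{arg}(V,K)$, and there are extra terms $V\bullet W$. We attach a cost to each step.

| Machine | Step | Cost |
|---|---|---|
| both | $\mu\alpha[L]M*K\to(M*L)[K/\alpha]$ | 0 |
| name | $MN*K\to M*N\cdot K$ | 0 |
| name | $\sharp M*K\to M*K$ | $\lvert\delta'\rvert$ |
| name | $\lambda x.M*N\cdot K\to M[\sharp N/x]*K$ | $\lvert\delta\rvert$ |
| value | $MN*K\to N*\mathrm{fun}(M,K)$ | 0 |
| value | $V*\mathrm{fun}(M,K)\to M*\mathrm{arg}(V,K)$ | $\lvert\gamma'\rvert$ |
| value | $V*\mathrm{arg}(W,K)\to V\bullet W*K$ | $\lvert\gamma'\rvert$ |
| value | $(\lambda x.M)\bullet W*K\to M[W/x]*K$ | $\lvert\gamma\rvert$ |

The steps of cost 0 are Beffara's equivalences, oriented from left to right. In call-by-name he writes $[\beta](MN_1\dots N_k)$ for our $[N_1\cdots N_k\cdot\beta]M$, which differs only by such steps.

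Both machines are deterministic. Call-by-name stops on a variable $x$ or $\alpha$, at $x*K$ or $\lambda y.M*\alpha$. Call-by-value stops likewise at $x\bullet W*K$ or $V*\alpha$.

### States

A *state* is a process presented as
$$\nu a_1\dots a_n(H\mid C_1\mid\dots\mid C_n).$$
Each *cell* $C_i$ is a prefixed process with subject $a_i$, its *address*. The addresses are distinct, so **two cells can never communicate**.

Cells are marked live or dead. The *head* $H$ mentions only free names and live addresses. Apart from its subject, a live cell mentions only free names and older live addresses.

Live cells have the forms below. They define, by recursion on age, a substitution $\rho$ that fixes free names.

| Machine | Cell at $a$ | $\rho(a)$ |
|---|---|---|
| name | $\delta'a(w).⟦N⟧w$ | $\sharp(N\rho)$ |
| name | $\bar\delta a\langle zu\rangle$, where $\rho(z)=\sharp N$ | $N\cdot\rho(u)$ |
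| value | $\gamma a(xv).⟦M⟧v$ | $(\lambda x.M)\rho$ |
| value | $\bar\gamma'a(y).\nu v(⟦M⟧v\mid\bar\delta v\langle yu\rangle)$ | $\mathrm{fun}(M\rho,\rho(u))$ |
| value | $\bar\delta a\langle xu\rangle$ | $\mathrm{arg}(\rho(x),\rho(u))$ |

Addresses that denote terms are used as λ-variables. Those that denote continuations are used as μ-variables and result channels. For intuitionistic pairs we also require that the head and live cells mention each continuation address at most once, apart from its use as the subject of its own cell.

The head is either $⟦M⟧u$ or, in call-by-value, $\bar\gamma f\langle xu\rangle$. The state then *denotes* $M\rho*\rho(u)$ or $\rho(f)\bullet\rho(x)*\rho(u)$, respectively.

**Theorem 2.** *Let $M$ be a term, typed or not, and let $e_0\to e_1\to\cdots$ be the machine run from $e_0=M*\omega$, with $\omega$ fresh. There are states $S_i$ denoting $e_i$, with $S_0=⟦M⟧\omega$, such that $S_i$ reduces to $S_{i+1}$ in exactly the cost of $e_i\to e_{i+1}$.*

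*Up to $\equiv$, this is the only maximal reduction sequence of $⟦M⟧\omega$. It is finite if and only if the run is. In that case its last process has exactly one unguarded prefix on a free name, and that name is the variable on which the machine stops.*

**Proof.** Consider any state. We examine its head.

*Steps of cost 0.* The head $⟦\mu\alpha[\beta]M⟧u$ equals $⟦M[u/\alpha]⟧(\beta[u/\alpha])$. By scope extrusion, the head $⟦MN⟧u$ becomes $⟦M⟧v$ with two new cells in call-by-name, or $⟦N⟧z$ with one new cell in call-by-value. The denotation makes the corresponding step of cost 0. These steps shrink the term in the head, so only finitely many occur in a row.

*Stopping.* Every other head is a prefixed process. If its subject is free, no reduction is possible, and the denotation has stopped on that variable.

*Communication.* Otherwise the subject is a live address $a$, and the only redex consists of the head and the cell at $a$. By the table below, they have the forms $\eta a(\vec b).p$ and $\bar\eta a(\vec b).q$. Each communication removes one letter and leaves the two remainders facing each other on a fresh name. So exactly $|\eta|$ forced steps produce $\nu\vec b(p\mid q)$. Replicated prefixes left on the intermediate names become dead cells.

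In call-by-value, $⟦V⟧a$ has the form $\gamma'a(y).p$, where $p$ is an equator if $V$ is a variable and a cell at $y$ if $V$ is an abstraction. After communication we eliminate the equator or keep the new cell. Either way we obtain a name $y$ with $\rho(y)=V\rho$.

The five cases are as follows.

| Machine | Head | Cell at $a$ | New head |
|---|---|---|---|
| name | $⟦a⟧u=\bar\delta'a\langle u\rangle$ | $\delta'a(w).⟦N⟧w$ | $⟦N⟧u$ |
| name | $⟦\lambda x.M⟧a$ | $\bar\delta a\langle zu\rangle$ | $⟦M[z/x]⟧u$ |
| value | $⟦V⟧a$ | $\bar\gamma'a(y).\nu v(⟦M⟧v\mid\bar\delta v\langle yu\rangle)$ | $⟦M⟧v$, with new cell $\bar\delta v\langle yu\rangle$ |
| value | $⟦V⟧a$ | $\bar\delta a\langle xu\rangle=\bar\gamma'a(y).\bar\gamma y\langle xu\rangle$ | $\bar\gamma y\langle xu\rangle$ |
| value | $\bar\gamma a\langle yu\rangle$ | $\gamma a(xv).⟦M⟧v$ | $⟦M[y/x]⟧u$ |

Applying $\rho$ turns these rows into the five machine steps of positive cost, in order and with the stated costs.

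*The result is a state.* Term cells begin with $!$, and so do continuation cells for a classical pair. Such a cell survives, and the old head is consumed.

For an intuitionistic pair, a continuation cell is consumed. Its address was mentioned only by the old head, and its own mention of $u$ passes to the new head or new cell. If the old head was replicated, it remains as a dead cell at $a$. So the invariant is preserved, and induction along the run proves the theorem. ∎

**Remark.** We relate processes to configurations by denotation because the substitution law for strong bisimilarity used in [1] fails. Take the pair $(!,\,?!)$, the term $M=\lambda y.x$, and an abstraction $V$. Compare $⟦M⟧u$ with a private cell for $V$ at $x$ against $⟦M[V/x]⟧u$. When the function is called twice, the first process returns two fused names and the second does not. The bisimilarity of [1] observes fusions.

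## 5. Why (T) must be corrected

We use one standard observation about the source. Derivations are stable under type substitution, so a generalisation immediately followed by an instantiation can be removed. Each run of quantifier rules may therefore be taken to consist of instantiations followed by generalisations. In particular, a typing $\lambda x.P:\forall\vec X.(A\to B)$ comes from a typing $P:B$ under $x:A$, with $\vec X$ fresh.

### 5.1 No target system gives the equivalence

**Theorem 3.** *Every classical pair is valid, and (T) fails for it. The equivalence in (T) still fails if $\mathrm{LL}_a$ is replaced by any typing relation closed under exchange.*

**Proof that the equivalence fails.** Recall that $I=\forall X.(X\to X)$. Put
$$N=\lambda x.\mu\beta[\alpha]\lambda y.x,\qquad M=\mu\kappa[\alpha]N,$$
and consider the judgements
$$(J_1)\quad\vdash\mu\alpha[\theta]M:I\mid\theta:Y,\qquad\qquad(J_2)\quad\vdash M:Y\mid\alpha:I.$$
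Translate $J_1$ at channel $\alpha$ and $J_2$ at channel $\theta$. Up to exchange, both become
$$⟦M⟧\theta\vdash\alpha:\delta I^*,\ \theta:\delta Y.$$

The judgement $J_1$ is derivable. Under $\alpha:X\to X$ we have $N:X\to X$, and hence $M:Y$. So $\mu\alpha[\theta]M:X\to X$, and we may generalise $X$.

The judgement $J_2$ is not derivable. It requires $N:I$ under $\alpha:I$. This requires $\lambda y.x:I$ under $x:X$, which requires $x:Z$ for a fresh $Z$. That is impossible.

**Proof of validity.** We omit processes. Erase the modalities and read $\otimes,⅋$ as conjunction and disjunction. Every target rule is then sound for two-valued semantics, so a sequent whose translation is provable is a tautology. Second-order classical propositional logic proves all its tautologies, because $\forall X.A$ is provably equivalent to the conjunction of its instances at true and false. Thus provability is reflected.

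For preservation, the forward proof in §3 handles all rules except those for quantifiers. Note that
$$\vdash F^\perp,G\quad\text{implies}\quad\vdash(\delta F)^\perp,\delta G.\tag{m}$$
Indeed, for each letter we apply the output rule and then the input rule. With a cut, (m) handles instantiation.

For generalisation, suppose $\vdash\Theta,\delta A^*$, where $\Theta$ consists of $?$-formulas in which $X$ is not free. Write $A=\forall\vec Y.B$, with $B$ an arrow or a variable.

*If $B$ is an arrow,* then $B^*$ has the form $?F⅋?G$. From $\vdash B^{*\perp},?F,?G$, the $\exists$ rules and action $\bar\delta$ give $\vdash(\delta A^*)^\perp,?F,?G$. Par and the $\forall$ rules give $\vdash(\delta A^*)^\perp,A^*$. A cut gives $\vdash\Theta,A^*$. Now generalise $X$ and apply action $\delta$.

*If $B$ is a variable,* put $A_0=A[\forall Z.Z/X]$. Substitution gives $\vdash\Theta,\delta A_0^*$. We also have $\vdash A_0^{*\perp},\forall X.A^*$. This is immediate if $X$ is not free in $A$. Otherwise $A_0=\forall\vec Y.\forall Z.Z$, and we take $\forall X.A^*$ as the witness for $Z$. Conclude by (m) and cut. ∎

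### 5.2 Both restrictions in Theorem 1 are needed

The following examples work for every classical or intuitionistic pair. They show that each direction of (T) fails in $\mathrm{LL}_a$.

**Guardedness.** The judgement $x:\forall X.X\vdash x:Y$ is derivable but has no guarded derivation. Suppose its translation had a derivation. Since $⟦x⟧u$ consists of unary prefixes over one equator, that derivation has no cut and only unary entries.

The formula introduced by a lowest quantifier rule would be a quantified subformula of the conclusion, and hence binary. So there is no quantifier rule. The derivation is then regular, contradicting Theorem 1.

**Regularity.** Consider
$$h:\forall X.(X\to X\to Y),\ a:Y,\ b:Z\ \vdash\ h\,(\lambda x.a)\,(\lambda x.b):Y.$$
This is not derivable. The two arguments would need a common type, whose rightmost variable would be both $Y$ and $Z$.

Its translation is derivable. Follow the forward proof of Theorem 1 with the binary formula $\exists W.W$ as the witness for $X$. Give each argument the type $\delta\exists W.W$ by applying an $\exists$ rule after its par rule.

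### 5.3 The unrestricted forward direction is incompatible with termination

We adapt Harper and Lillibridge's counterexample [5]. With $N$ as in §5.1, put
$$C=\mu\alpha[\alpha]N,\qquad D=\lambda z.zz,\qquad E=\lambda f.\,(f(\lambda z.z))\,(fD).$$
In the unrestricted source, $C:I$, $D:I\to I$ and $E:I\to(I\to I)$. So $EC$ is typable.

Run $EC$ by value, and let $K=\mathrm{fun}(E,\omega)$. First $f$ is bound to $N[K/\alpha]$. Evaluating $fD$ then jumps to $\lambda y.D*K$, which restarts $E$ with $f=\lambda y.D$. Now both calls of $f$ return $D$, and the machine reaches $D\bullet D*\omega$, which loops.

By Theorem 2, $⟦EC⟧\omega$ diverges for the pair $(!,\,?!)$. Hence no type system that guarantees termination satisfies even the forward direction of (T) for this pair. The example also refutes the call-by-value case of the termination corollary in [1, §4.1].

## References

1. E. Beffara. *Functions as proofs as processes.* Manuscript, 2007; arXiv:1107.4160.
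2. B. Accattoli. *Evaluating functions as processes.* 2013; arXiv:1302.6337.
3. V. Danos, J.-B. Joinet and H. Schellinx. A new deconstructive logic: linear logic. *Journal of Symbolic Logic* 62, 1997.
4. P. Gardner and L. Wischik. Explicit fusions. *MFCS*, 2000.
5. R. Harper and M. Lillibridge. *Polymorphic type assignment and CPS conversion.* Report CMU-CS-92-122, 1992. See also *ML with callcc is unsound*, TYPES mailing list, July 1991.
6. R. Milner. Functions as processes. *ICALP*, LNCS 443, 1990.
7. M. Parigot. λμ-calculus: an algorithmic interpretation of classical natural deduction. *LPAR*, 1992.
8. B. Toninho and N. Yoshida. *On polymorphic sessions and functions: a tale of two (fully abstract) encodings.* arXiv:1711.00878.
9. D. N. Turner. *The Polymorphic Pi-calculus: Theory and Implementation.* PhD thesis, University of Edinburgh, 1995.
10. V. T. Vasconcelos. Lambda and pi calculi, CAM and SECD machines. *Journal of Functional Programming* 15, 2005.
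11. A. K. Wright. Simple imperative polymorphism. *LISP and Symbolic Computation* 8, 1995.
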